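\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Rez}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact spectrum of thermorefractive noise in microspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the thermorefractive noise of every TE and TM mode of a
dielectric sphere without approximating the field or the heat flow. For large
orbital number $\ell$ we reduce the result to a formula whose relative error is
$O(\ell^{-1/3})$, uniformly in frequency and in the polar index $p$. It
corrects the accepted dependence on both. At high frequencies the quietest mode
has $p$ of order $\ell^{1/3}\ln\ell$, and modes with much larger $p$ are
noisier than the fundamental one.
\end{abstract}

\maketitle

\section{Introduction}

The smaller an optical resonator is, the more its frequency is disturbed by
equilibrium fluctuations of temperature. These act mainly through the
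refractive index. The resulting thermorefractive noise, studied earlier for
fibers \cite{Wanser} and for gravitational wave antennas \cite{BGV}, now limits
microresonator frequency references and microcombs \cite{Matsko,Huang,Herr}.

Gorodetsky and Grudinin \cite{GG} measured this noise in silica microspheres.
They described it by a formula derived for a Gaussian mode in an unbounded
medium, with a factor of two for the surface. They also wrote an expansion in
the thermal modes of a sphere, but evaluated it only roughly. Matsko
{\it et al.} \cite{Matsko} estimated such expansions for crystalline
resonators, and Heinert {\it et al.} \cite{Heinert} solved the problem of a
beam crossing a finite cylinder. Kondratiev and Gorodetsky \cite{KG} carried
the formula of \cite{GG} over to other shapes and compared it with finite
element calculations based on Levin's form of the fluctuation--dissipation
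theorem \cite{Levin}. Their version remains the standard analytical description
of whispering--gallery modes \cite{Huang,Herr}. It is known to miss the
saturation of the noise at low frequencies, and it has no error estimate.

Here we solve the problem for the sphere. Section \ref{sec:psd} gives the exact
spectrum and an approximation with a proved error bound. Section
\ref{sec:spectra} shows that, for large $\ell$, the accepted formula is
asymptotically correct only for the fundamental polar mode in an intermediate
band of frequencies. It gives the laws that hold elsewhere and finds the polar
index with the least high--frequency noise. The longer derivations are in the
Appendices.

\section{Thermorefractive noise of a spherical resonator}

The sphere has radius $R$, refractive index $n>1$, heat capacity per volume
$\rho C$, thermal conductivity $\lambda^*$ and diffusivity
$D=\lambda^*/\rho C$. We measure lengths in units of $R$. To first order, a
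temperature deviation $u$ shifts the frequency of a mode by
\begin{equation}
\frac{\delta\omega}{\omega}=-\beta\int_{r<1}w\,u\,d\vec r,\qquad
w=\frac{|\vec E|^2}{\int_{r<1}|\vec E|^2d\vec r},\qquad
\beta=\frac{\Gamma}{n}\frac{dn}{dT},
\end{equation}
where $\Gamma\simeq1$ is the fraction of the electric energy inside the sphere.
Heat obeys Fourier's law, with $\partial_ru+Bu=0$ at $r=1$. The Biot number
$B\ge0$ is zero for an insulated sphere. As in \cite{GG}, we neglect thermal
expansion and radiative loss, and we treat the mode as spectrally resolved.
These assumptions define the model, and ``exact'' refers to it.

Let $H=-\nabla^2$ with this boundary condition, and let $\kappa$ be the
Boltzmann constant. In equilibrium $u$ is spatially uncorrelated, and its
correlations relax by the heat equation. The correlation function of
$\delta\omega/\omega$ is therefore
$(\kappa T^2\beta^2/\rho CR^3)\langle w,e^{-HD|t|/R^2}w\rangle$. Its one--sided
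spectrum at $\Omega>0$ is \cite{GG,Levin}
\begin{equation}
S=4\pi S_0\Rez\langle w,(H+i\varpi)^{-1}w\rangle,\qquad
S_0=\frac{\kappa T^2\beta^2}{\pi\lambda^*R},\qquad
\varpi=\frac{\Omega R^2}{D}.
\label{fdt}
\end{equation}

A mode has orbital number $\ell$, azimuthal number $m$, polar index
$p=\ell-|m|$ and radial index $q$. Put $\Lambda=\ell(\ell+1)$, $Y=Y_{\ell m}$,
$x_0=n\omega R/c$ and $\Psi(x)=xj_\ell(x)$. Inside the sphere
\begin{equation}
|\vec E|^2_{\rm TE}\propto j_\ell^2(x_0r)\frac{|\nabla_SY|^2}{\Lambda},\qquad
|\vec E|^2_{\rm TM}\propto\frac1{r^2}\left[\Lambda j_\ell^2(x_0r)|Y|^2
+\Psi'(x_0r)^2\frac{|\nabla_SY|^2}{\Lambda}\right],
\label{fields}
\end{equation}
where $\nabla_S$ is the gradient on the unit sphere.

In this notation the accepted formula (\cite{GG,KG}, in the form given as
Eq.~(2) of \cite{Huang}) reads
\begin{equation}
\frac{S_{\rm old}}{S_0}=\sqrt{\frac{\ell}{\pi(2p+1)\varpi}}\;
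\frac{(1-b^2/d^2)^{-1/2}}{[1+((\pi/4)^{1/3}b^2\varpi)^{3/4}]^2},\qquad
b=0.84\,\ell^{-2/3},\quad d=\ell^{-1/2}.
\label{old}
\end{equation}

\section{Power spectral density}
\label{sec:psd}

\subsection{Exact spectrum}

Throughout, $L$ is the order of a thermal multipole and $X=L(L+1)$. The angular
intensity has the finite expansion
$|Y|^2=\sum_L(2L+1)A_LP_L(\cos\theta)/4\pi$ over even $L\le2\ell$. Its
coefficients are the Gaunt integrals \cite{Varsh}
\begin{align}
A_L&=(-1)^m(2\ell+1)
\begin{pmatrix}\ell&\ell&L\\0&0&0\end{pmatrix}
\begin{pmatrix}\ell&\ell&L\\m&-m&0\end{pmatrix}\nonumber\\
&=P_L(0)\prod_{j=1}^{L/2}\frac{\ell+1-j}{\ell+\frac12+j}\;
\sum_{j=0}^p\frac{(-1)^j}{j!}\binom pj
\prod_{i=0}^{j-1}\frac{X-i(i+1)}{2\ell-i}.
\label{AL}
\end{align}
The second line is the standard hypergeometric form of the $3j$ symbol. We
write $a_L=(2L+1)A_L^2$.

Since $|\nabla_SY|^2=(\Lambda+\frac12\nabla_S^2)|Y|^2$, the multipoles of
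$|\nabla_SY|^2/\Lambda$ are those of $|Y|^2$ multiplied by
$\eta_L=1-X/2\Lambda$. Hence $w=\sum_Lf_L(r)(2L+1)A_LP_L/4\pi$, where
\begin{equation}
f_L^{\rm TE}\propto\eta_Lj_\ell^2(x_0r),\qquad
f_L^{\rm TM}\propto r^{-2}[\Lambda j_\ell^2(x_0r)+\eta_L\Psi'(x_0r)^2].
\end{equation}
The constant is the same for all $L$ and is fixed by $\int_0^1f_0r^2dr=1$.

Let $z=\sqrt{i\varpi}$, let $i_L$ be the modified spherical Bessel function,
and put $h_L(r)=i_L(zr)/i_L(z)$ and $Z_L=h_L'(1)$. The radial Green function of
$H+i\varpi$ is
\[
h_L(r)h_L(r')\left[\frac1{Z_L+B}
+\int_{\max(r,r')}^1\frac{ds}{s^2h_L^2(s)}\right].
\]
Indeed, it is regular at the origin, satisfies the boundary condition and has a
unit jump of flux at $r=r'$. Inserting it into (\ref{fdt}) and using the
orthogonality of the $P_L$ gives the following.

\medskip\noindent{\bf Result 1.} {\it For every TE or TM mode, every $B\ge0$
and every $\Omega>0$,}
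\begin{equation}
S=S_0\sum_{L=0,2,\dots,2\ell}a_LQ_L,\qquad
Q_L=\Rez\left[\frac{U_L^2(1)}{Z_L+B}
+\int_0^1\frac{U_L^2(r)\,dr}{r^2h_L^2(r)}\right],\qquad
U_L(r)=\int_0^rf_Lh_L\,s^2ds.
\label{exact}
\end{equation}
The sum has $\ell+1$ nonnegative terms.

\subsection{A formula valid at all frequencies}

For large $\ell$ the field occupies a surface layer of thickness
$\eps=(2\ell^2)^{-1/3}$. Let $-\alpha_q$ be the $q$th zero of the Airy
function. In the depth variable $t=(1-r)/\eps$ the intensity tends to
\begin{equation}
F(t)={\rm Ai}^2(t-\alpha_q)/{\rm Ai}'(-\alpha_q)^2,\qquad\int_0^\infty F\,dt=1.
\end{equation}
Its cosine transform (Appendix A) and the thermal response of a half--space to
it are
\begin{equation}
\hat F(k)=\int_0^1\cos\left[\alpha_qk(1-v^2)-\frac{k^3}{12}(1-v^6)\right]dv,
\qquad
G(s)=\frac2\pi\int_0^\infty\frac{\hat F^2(k)\,dk}{k^2+s^2}.
\label{G}
\end{equation}
Define
\begin{equation}
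K=\sqrt{X+i\varpi},\qquad Q_L^{\rm s}=\Rez\frac1{Z_L+B},\qquad
\Phi(s)=\frac{\Rez G(s)}{\Rez(1/s)},
\end{equation}
and let $\sigma_L=\eta_L$ for TE modes and $\sigma_L=1$ for TM modes.

\medskip\noindent{\bf Result 2.} {\it Fix $n$, $q$ and $B$. As
$\ell\to\infty$,
\begin{equation}
S=\left[1+O(\ell^{-1/3})\right]S_0\sum_{L=0,2,\dots,2\ell}
a_L\,\sigma_L^2\,Q_L^{\rm s}\,\Phi(\eps K),
\label{uniform}
\end{equation}
uniformly over all $\Omega>0$ and all $0\le p\le\ell$.}
\medskip

The proof is in Appendix A. The factor $Q_L^{\rm s}$ is the response to a
source on the surface, and it carries the finite size of the sphere and the
boundary condition. The factor $\Phi$ accounts for the depth of the mode. It is
a single function of one complex variable for each $q$.

Both results hold also for any fixed superposition $Y$ of harmonics of degree
$\ell$, such as a standing wave. One only replaces $a_L$ by $4\pi$ times the
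squared norm of the $L$th multipole component of $|Y|^2$.

\section{Thermorefractive noise spectra}
\label{sec:spectra}

\subsection{Dependence on frequency}

Let $\mathcal L_p$ be the Laguerre polynomial, $H_p=\sum_{j=1}^p1/j$ the
harmonic number and $\gamma_E$ Euler's constant. With $c_j=4^{-j}\binom{2j}j$,
put
\begin{equation}
g(y)=e^{-y}\mathcal L_p^2(y),\qquad
W_p=\sum_{j=0}^pc_j^2c_{p-j},\qquad
V_p=\sum_{j=0}^p\frac{c_j^2\,(2p-2j+1)\,c_{p-j}}{(2j-1)^2}.
\end{equation}
Appendix B derives three limits from (\ref{uniform}).

\medskip\noindent{\bf Result 3.} {\it Fix $n$, $p$, $q$ and $B$, and let
$\ell\to\infty$. For either polarization:

(a) If $\varpi$ stays bounded,
\begin{equation}
\frac S{S_0}=\frac{\ln\ell-H_p}\pi+C_B(\varpi)+o(1),\quad
C_B=\frac{\gamma_E-\ln2}\pi+Q_0^{\rm s}
+\sum_{L=2,4,\dots}\left[(2L+1)c_{L/2}^2Q_L^{\rm s}-\frac4{\pi L}\right].
\label{plateau}
\end{equation}

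(b) If $\xi=\varpi/4\ell$ is fixed,
\begin{equation}
\frac S{S_0}\to\frac1\pi\Rez\int_0^\infty\frac{g(y)\,dy}{\sqrt{y(y+2i\xi)}}.
\label{middle}
\end{equation}

(c) If $\eps^2\varpi$ is fixed,}
\begin{equation}
\frac S{S_0}=[1+o(1)]\sqrt{\frac{2\ell}\pi}\;W_p\,\eps\Rez G(\eps z).
\label{high}
\end{equation}

For an insulated sphere and $\varpi\to0$ one has $Q_0^{\rm s}\to1/5$ and
$Q_L^{\rm s}\to1/L$, so $C_0\to0.148\ldots$ The low--frequency plateau is thus
\begin{equation}
S(0^+)=\frac{\kappa T^2\beta^2}{\pi^2\lambda^*R}
\left[\ln\ell-H_p+0.47+o(1)\right].
\end{equation}
At $\varpi=1$, the lower end of the range for which (\ref{old}) was proposed,
that formula grows as $\sqrt\ell$, whereas the true noise grows as $\ln\ell$.
For $\ell=10^3$ and $p=0$, Eq.~(\ref{old}) gives about $18S_0$ there. The
leading terms of the plateau give $2.3S_0$.

For $p=0$ the limit (\ref{middle}) equals
$\pi^{-1}\Rez[e^{i\xi}{\rm K}_0(i\xi)]$, with ${\rm K}_0$ the Macdonald
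function. For any $p$ it behaves as
\begin{equation}
\frac1\pi\left[\ln\frac{8\ell}\varpi-\gamma_E-H_p\right]\quad(\xi\to0),
\qquad
W_p\sqrt{\frac\ell{\pi\varpi}}\quad(\xi\to\infty).
\label{ends}
\end{equation}
A logarithm is expected for a line--like mode, as in fibers and narrow beams
\cite{Wanser,BV}. The second form agrees with (\ref{old}) when $p=0$. So the
$\Omega^{-1/2}$ law holds for $\ell\ll\varpi\ll\ell^{4/3}$, a band whose ends
differ only by a factor $\ell^{1/3}$.

\subsection{Dependence on the polar index}

The factor $(2p+1)^{-1/2}$ in (\ref{old}) fails in each of these regimes. At
low frequencies $p$ enters through the additive term $-H_p$. At higher
frequencies it enters through $W_p$. For $p=1,2,3$ this equals
$\frac34,\frac{41}{64},\frac{147}{256}$, against $0.58,\,0.45,\,0.38$. For
large $p$,
\begin{equation}
W_p\sim\frac{\ln p}{\pi^{3/2}\sqrt p},\qquad V_p\sim\frac{8\sqrt p}{\pi^{3/2}},
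\label{WV}
\end{equation}
so the ratio of $W_p$ to the accepted factor is unbounded. Up to normalization,
$W_p$ is the integral of the fourth power of a Hermite function, whose
logarithmic behavior is known \cite{Azor,Aptekarev}.

At the highest frequencies the trend with $p$ can reverse. Define the tail
coefficient $\Theta_p=\lim_{\varpi\to\infty}\varpi^2S/S_0$, and put
$\zeta=2^{1/3}\ell^{-1/3}\int_0^\infty F^2dt$.

\medskip\noindent{\bf Result 4.} {\it Fix $n$, $q$ and $B$, and let
$\ell\to\infty$. For either polarization,
\begin{align}
\Theta_p&=[1+o(1)]\sqrt{2/\pi}\;\ell^{5/2}\,(W_p+\zeta V_p)
&&\text{uniformly for }p\le\ell^{3/8},\label{tail}\\
\Theta_p&\ge{\rm const}\cdot\ell^{13/6}\sqrt{p+1}
&&\text{for }p\le\ell/25,\label{lower}
\end{align}
with a positive constant. Any index $p_*$ that minimizes $\Theta_p$ over
$p\le\ell/25$ satisfies}
\begin{equation}
p_*\sim\frac{\ln\ell}{24\,\zeta},\qquad
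\frac{\Theta_{p_*}}{\Theta_0}\sim\sqrt{\frac{32\,\zeta\ln\ell}{3\pi^3}}.
\label{opt}
\end{equation}

The proof is in Appendix C. For $p=0$ the coefficient of $\ell^{5/2}$ is
$\sqrt{2/\pi}=0.80$ for every radial index, while (\ref{old}) gives $1.07$. The
largest reduction available from the choice of $p$ is of order
$\ell^{-1/6}\sqrt{\ln\ell}$. For $\ell^{2/3}\ll p\le\ell/25$ the ratio
$\Theta_p/\Theta_0$ tends to infinity, although (\ref{old}) predicts that it
tends to zero.

The reason is that the tail measures the squared gradient of the intensity, as
does the relaxation rate of \cite{Panuski}. Raising $p$ spreads the mode, which
lowers the radial gradient. It also adds polar fringes, whose gradient
eventually dominates.

\section{Discussion}

Equation (\ref{exact}) gives the thermorefractive noise of a sphere for any
mode and frequency, with no fitted widths. Equation (\ref{uniform}) covers the
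plateau, the logarithmic range, the $\Omega^{-1/2}$ band and the $\Omega^{-2}$
tail with one error bound.

The limits in Results 3 and 4 are approached slowly. For example, the depth of
the mode contributes $O(\ell^{-1/6})$ to (\ref{plateau}). Comparisons with data
should therefore use (\ref{exact}). We have not reanalyzed the measurements of
\cite{GG}. For $p>0$ the factor $(2p+1)^{-1/2}$ offsets part of the
low--frequency excess of (\ref{old}), so the two descriptions can be close over
a limited band.

The stem of a real microsphere, thermoelastic noise and nonspherical shapes lie
outside the model. Since (\ref{old}) fails asymptotically for the sphere, it
cannot be a general law for whispering--gallery resonators. The exact solution
can serve as a test for finite element calculations of other shapes.

\appendix

\section{Calculation of the radial response}

We write $a\lesssim b$ when $a\le{\rm const}\cdot b$ with a constant that
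depends only on $n$, $q$ and $B$. Write $f_L=\sigma_Lf$. For a real profile $f$
let $Q[f]=\Rez\langle f,(H+i\varpi)^{-1}f\rangle$ in the $L$th multipole. Then
$\sqrt Q$ is a seminorm and $Q_L=\sigma_L^2Q[f]$. All terms of (\ref{exact})
are nonnegative, so it suffices to prove
\begin{equation}
Q[f]=Q_L^{\rm s}\,\Phi(\eps K)\,[1+O(\eps^{1/2})]
\label{goal}
\end{equation}
uniformly in $L\le2\ell$ and $\varpi>0$. Note that $\eps^{1/2}$ is of order
$\ell^{-1/3}$, that $X\le|K|^2$, and that $\Rez K\ge|K|/\sqrt2$.

\subsection{The optical profile}

For both polarizations $x_0=\ell+2^{-1/3}\alpha_q\ell^{1/3}+O(1)$ \cite{Lam}.
We use the uniform Airy expansions of $j_\ell$ and $j_\ell'$ \cite{DLMF}. For
$t\le\ell^{1/6}$ the Airy argument at $r=1-\eps t$ is
$t-\alpha_q+O(\ell^{-1/3})$. For larger $t$ the intensity decays at least as
$\exp(-{\rm const}\cdot t^{3/2})$. The term $\eta_L\Psi'^2$ of a TM mode is
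smaller than the other term by a factor of order $\ell^{-2/3}$, and
$|\eta_L|\le1$.

Split $rf=\varphi_1+\varphi_2$ by a fixed smooth partition, with $\varphi_1$
supported in $r\ge1/2$ and $\varphi_2$ in $r\le3/4$. The expansions give
\begin{equation}
\varphi_1=\eps^{-1}F_\ell(t),\qquad
|F_\ell-F|+|F_\ell'-F'|\lesssim\eps^{1/2}e^{-t},\qquad
\|\varphi_2'\|+\|\varphi_2/r\|\lesssim e^{-{\rm const}\cdot\ell}.
\label{profile}
\end{equation}
Unmarked norms are those of $L^2(dr)$.

The function $F$ obeys $F'''=4(t-\alpha_q)F'+2F$, with $F(0)=F'(0)=0$ and
$F''(0)=2$. Its Laplace transform $\tilde F$ therefore obeys
$4s\tilde F'+(s^3+4\alpha_qs+2)\tilde F=2$. The solution regular at $s=0$ is
\[
\tilde F(s)=\int_0^1\exp[-\alpha_qs(1-v^2)-s^3(1-v^6)/12]\,dv.
\]
Its real part at $s=ik$ is $\hat F(k)$ in (\ref{G}).

\subsection{The half--space}

Let $x=1-r$, $s=\eps K$ and $\gamma=\max(\eps,1/|K|)$. Define
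\[
E^2=1/|K|\quad(|s|\le1),\qquad E^2=\eps(1+\eps^2X)/|s|^4\quad(|s|>1).
\]
Take any real source $\varphi=\eps^{-1}F_1(x/\eps)$ with
$|F_1|+|F_1'|\le Me^{-t}$. The solution of $-V''+K^2V=\varphi$, $V'(0)=0$, is
\begin{equation}
V(x)=\frac1{2K}\int_0^\infty
\left(e^{-K|x-x'|}+e^{-K(x+x')}\right)\varphi(x')\,dx'.
\label{V}
\end{equation}
It satisfies
\begin{equation}
|V'|+(\sqrt X+1/\gamma)|V|\lesssim ME\gamma^{-1/2}e^{-x/2\gamma}.
\label{decay}
\end{equation}
For $|s|\le1$, bound the kernel and its derivative directly, using
$\Rez K\ge|K|/\sqrt2$. For $|s|>1$, note that $V'$ is given by (\ref{V}) with
$\varphi'$ in place of $\varphi$ and a minus sign between the exponentials.
Both integrals then give $|V|/\eps+|V'|\lesssim M|s|^{-2}e^{-t/2}$.

Consequently
\[
Q^\flat[F_1]:=\Rez\int\varphi V\,dx=\int(|V'|^2+X|V|^2)\,dx\lesssim M^2E^2.
\]
For the Airy profile the cosine transform gives
\begin{equation}
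Q^\flat[F]=\eps\Rez G(s)=\frac{2\eps}\pi\int_0^\infty
\frac{\hat F^2(k)(k^2+\eps^2X)\,dk}{(k^2+\eps^2X)^2+\eps^4\varpi^2}\gtrsim E^2.
\label{flat}
\end{equation}
For the inequality, choose $k_0\le1$ with $\hat F\ge1/2$ on $[0,k_0]$, and keep
only $k\le k_0\min(1,|s|)$. Since $\sqrt{Q^\flat}$ is a seminorm,
(\ref{profile}) and (\ref{flat}) imply
\begin{equation}
Q^\flat[F_\ell]=\eps\Rez G(s)\,[1+O(\eps^{1/2})].
\label{flat2}
\end{equation}
Also, (\ref{V}) gives $G(s)=1/s+O(1)$ for $|s|\le1$. Together with
$Q^\flat[F]\lesssim E^2$ for $|s|>1$, this shows that
\begin{equation}
\Phi(s)=1+O(|s|).
\label{phi}
\end{equation}

\subsection{Short thermal waves}

Assume $|K|\ge4$. For $v=ru$, with $v(0)=0$, the quadratic form of $H$ is
\[
\mathcal E(v)=\|v'\|^2+X\|v/r\|^2+(B-1)|v(1)|^2\ge X\|v\|^2.
\]
If $v$ is the response to a real source, then $Q=\mathcal E(v)$. Put
$\|e\|_K^2=\|e'\|^2+X\|e/r\|^2+|K|^2\|e\|^2$. Since
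$|e(1)|^2\le2\|e\|\|e'\|\le\|e\|_K^2/|K|$, we have
\begin{equation}
\mathcal E(e)\lesssim\|e\|_K^2\lesssim
\left|\mathcal E(e)+i\varpi\|e\|^2\right|.
\label{coercive}
\end{equation}

The part $\varphi_2$ is negligible. Indeed $H\ge X$, so its $Q$ is at most
$\mathcal E(\varphi_2)/|K|^4$. By (\ref{profile}) this is
$\lesssim e^{-{\rm const}\cdot\ell}E^2$.

For $\varphi_1$, take the trial function $\tilde v=\chi V$. Here $V$ is
(\ref{V}) with $F_1=F_\ell$, and $\chi$ is a smooth cutoff equal to $1$ for
$r\ge1/2$ and to $0$ for $r\le1/4$. Let $v$ be the true response and
$e=v-\tilde v$. Integration by parts, with primes denoting $d/dr$, gives
\begin{equation}
\mathcal E(e)+i\varpi\|e\|^2=\int_0^1
\left[2\chi'V'+\chi''V-X(r^{-2}-1)\chi V\right]\bar e\,dr
-(B-1)V\bar e\big|_{r=1}.
\end{equation}
By (\ref{decay}), each term on the right is $\lesssim\gamma E\|e\|_K$:
\begin{itemize}
\item The cutoff terms are $\lesssim E\gamma^{-1/2}e^{-1/4\gamma}\|e\|$.
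\item The curvature term is $\lesssim\|x\sqrt XV\|\,\sqrt X\|e\|$, and
$\|x\sqrt XV\|\lesssim\gamma E$.
\item The boundary term is $\lesssim E\gamma^{1/2}|K|^{-1/2}\|e\|_K$, and
$1/|K|\le\gamma$.
\end{itemize}
Thus $\|e\|_K\lesssim\gamma E$ by (\ref{coercive}). The bound (\ref{decay})
also gives $\mathcal E(\tilde v)=Q^\flat[F_\ell]+O(\gamma E^2)$. Hence
\begin{equation}
\mathcal E(v)=Q^\flat[F_\ell]+O(\gamma E^2).
\label{curved}
\end{equation}

The same argument applies to a unit source on the surface. In that case
$V=e^{-Kx}/K$, which obeys (\ref{decay}) with $\gamma=E^2=1/|K|$. It yields
\begin{equation}
Q_L^{\rm s}=\Rez(1/K)\,[1+O(1/|K|)].
\label{surface}
\end{equation}
If $|K|\ge\eps^{-1/2}$, then $\gamma\le\eps^{1/2}$. Equations (\ref{flat2}),
(\ref{curved}) and (\ref{surface}) then prove (\ref{goal}), because
$\eps\Rez G(s)=\Phi(s)\Rez(1/K)$.

\subsection{Long thermal waves}

Now let $|K|\le\eps^{-1/2}$. Then $\eta_L>0$, so $f\ge0$. Its mass
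$\int fr^2dr$ is $1+O(\eps)$, and we rescale it to $1$. Put
\[
\mu(r)=\int_0^rfs^2ds\le1,\qquad
\bar x=\int_0^1\frac{\mu\,dr}{r^2}=\int_0^1f\,(1/r-1)\,r^2dr\lesssim\eps.
\]
The source $f$ differs from the unit surface source by the functional
$\mathcal R(u)=-\int_0^1\mu u'dr$. Let $u_{\rm s}=h_L/(Z_L+B)$ be the response
to the surface source, and $u_{\mathcal R}$ the response to $\mathcal R$.
Symmetry of the Green function gives
\[
Q[f]=Q_L^{\rm s}+2\Rez\mathcal R(u_{\rm s})+\Rez\mathcal R(u_{\mathcal R}).
\]

The flux $J=r^2u_{\rm s}'$ obeys $J'=(X+i\varpi r^2)u_{\rm s}$, so
\[
\bar u_{\rm s}J=\int_0^r
\left[s^2|u_{\rm s}'|^2+(X+i\varpi s^2)|u_{\rm s}|^2\right]ds.
\]
The real and imaginary parts of this integral are nonnegative. It follows that
$(|J|^2)'=2\Rez[(X+i\varpi r^2)u_{\rm s}\bar J]\ge0$ and that $\Rez Z_L\ge0$.
Therefore $|J|\le|Z_L/(Z_L+B)|\le1$, which gives
$|\mathcal R(u_{\rm s})|\le\bar x$.

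Next, by the energy identity and the Cauchy--Schwarz inequality,
\[
\|ru_{\mathcal R}'\|^2\le\Rez\mathcal R(u_{\mathcal R})
\le\bar x^{1/2}\|ru_{\mathcal R}'\|.
\]
So the last term lies between $0$ and $\bar x$, and
$|Q[f]-Q_L^{\rm s}|\le3\bar x$.

Finally, $Q_L^{\rm s}\gtrsim1/(1+|K|)$. For large $|K|$ this is
(\ref{surface}). For bounded $|K|$ only finitely many $L$ occur, and we expand
in the radial eigenfunctions $\phi_j$, with eigenvalues $\lambda_j$:
\[
Q_L^{\rm s}=\sum_j\frac{\phi_j^2(1)\lambda_j}{\lambda_j^2+\varpi^2}.
\]
Any term with $\lambda_j>0$ gives a lower bound, since $\phi_j(1)\ne0$. Hence
$Q[f]/Q_L^{\rm s}=1+O(\eps^{1/2})$. With (\ref{phi}) this proves (\ref{goal})
in the remaining range, and with it Result 2.

\section{Summation over thermal multipoles}

Here $p$ is fixed and constants may depend on it. Put $y=X/2\ell$. The product
over $j$ in (\ref{AL}) is at most $\exp[-X/(8\ell+2)]$. For $L\le\ell$ its
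logarithm is $-y/2+O(L^3/\ell^2)$. The sum in (\ref{AL}) equals
$\mathcal L_p(y)+O(y(1+y)^p/\ell)$. Since $P_L^2(0)=c_{L/2}^2$,
\begin{equation}
a_L=(2L+1)c_{L/2}^2\,g(y)+O(\ell^{-1/2}ye^{-y/5}),\qquad
(2L+1)c_{L/2}^2=\frac4\pi+O\!\left(\frac1{L+1}\right).
\label{aL}
\end{equation}
Also $\sigma_L^2=1+O(y/\ell)$.

The connection formula
$\mathcal L_p=\sum_j\frac{(1-\nu)_{p-j}}{(p-j)!}\mathcal L_j^{(\nu-1)}$ and the
orthogonality of the Laguerre polynomials give, for $\nu>0$,
\begin{equation}
\int_0^\infty y^{\nu-1}g\,dy=\sum_{j=0}^p
\left[\frac{(1-\nu)_{p-j}}{(p-j)!}\right]^2\frac{\Gamma(j+\nu)}{j!}.
\label{mellin}
\end{equation}
This equals $\sqrt\pi\,W_p$ at $\nu=\frac12$ and $\frac12\sqrt\pi\,V_p$ at
$\nu=\frac32$. As $\nu\to0$ it equals $1/\nu-\gamma_E-H_p+O(\nu)$, so
\begin{equation}
\int_\delta^\infty g\,\frac{dy}y=-\ln\delta-\gamma_E-H_p+o(1)
\qquad(\delta\to0).
\label{fp}
\end{equation}
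The estimates (\ref{WV}) follow from $c_j\sim(\pi j)^{-1/2}$ and from Gauss's
sum $\sum_{j\ge0}c_j^2/(2j-1)^2=4/\pi$.

{\it Case (a).} By (\ref{surface}), $Q_L^{\rm s}=1/L+O(L^{-2})$. By
(\ref{phi}), replacing $\Phi$ by $1$ changes the sum by
$O(\eps\sum a_L)=O(\ell^{-1/6})$. The sum is $O(\ln\ell)$, so the prefactor in
(\ref{uniform}) contributes $o(1)$. Subtract $4g(y)/\pi L$ from each term with
$L\ge2$. By (\ref{aL}) and dominated convergence, the remainder tends to
$C_B-(\gamma_E-\ln2)/\pi$. To sum the subtracted terms, put $L=2k$, split the
sum at $1\ll k\ll\sqrt\ell$, and use (\ref{fp}):
\[
\frac4\pi\sum_{L=2,4,\dots}\frac{g(y)}L
=\frac1\pi\left[\ln\frac\ell2+\gamma_E-H_p\right]+o(1).
\]
This gives (\ref{plateau}).

{\it Cases (b) and (c).} By (\ref{aL}), the sum with weights $a_L$ is a Riemann
sum for $(\sqrt{2\ell}/\pi)\int g(y)y^{-1/2}dy$, dominated by an exponential in
$y$. In case (b), (\ref{phi}) and (\ref{surface}) give
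$\sqrt{2\ell}\,Q_L^{\rm s}\Phi\to\Rez(y+2i\xi)^{-1/2}$. In case (c),
$\eps^2X\to0$ at fixed $y$, so $Q_L^{\rm s}\Phi/\eps\to\Rez G(\eps z)$. Both
quantities are bounded, and (\ref{middle}) and (\ref{high}) follow. The two
forms in (\ref{ends}) follow from (\ref{fp}) and (\ref{mellin}).

\section{High--frequency noise of higher polar modes}

Let $\varpi\to\infty$ in (\ref{uniform}). Equations (\ref{flat}) and
(\ref{surface}) and Parseval's identity give
\[
\Theta_p=[1+O(\ell^{-1/3})]\,\eps^{-3}
\left[\Sigma_0\int F'^2dt+\eps^2\Sigma_1\int F^2dt\right],\qquad
\Sigma_j=\sum_La_L\sigma_L^2X^j.
\]
The integral of $F'^2$ is $1/2$ for every $q$. To see this, write $F=\phi^2$,
where $\phi''=\tau\phi$ and $\tau=t-\alpha_q$. At $t=0$ we have $\phi=0$ and
$\phi'=1$. The Airy equation gives
\[
\phi^2\phi'^2=\frac d{dt}\left[\frac14\tau\phi^2\phi'^2-\frac18\phi'^4
-\frac18\tau^2\phi^4+\frac14\phi^3\phi'\right],
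\]
so $\int F'^2dt=4\int\phi^2\phi'^2dt=1/2$. Therefore
\begin{equation}
\Theta_p=[1+O(\ell^{-1/3})]\,\ell^2\,(\Sigma_0+\zeta\Sigma_1/\ell).
\label{theta}
\end{equation}

\subsection{Lower bound}

Let $p\le\ell/25$ and $\Delta=\Lambda-m^2$. For large $\ell$ we have
$\ell(p+1)\le\Delta\le\Lambda/10$. The numbers
\[
\pi_L=2(2L+1)\begin{pmatrix}\ell&\ell&L\\m&-m&0\end{pmatrix}^2,
\qquad L\text{ even},
\]
form the distribution of total angular momentum in the symmetrized state of
$|\ell,m\rangle|\ell,-m\rangle$. The operator $(\vec\ell_1+\vec\ell_2)^2$ has
diagonal element $2\Delta$ in this state. It connects the state only to its two
neighbors in $m$, with elements $\Delta\pm m$. Hence
\[
\langle X\rangle=2\Delta,\qquad\langle X^2\rangle=6\Delta^2+2m^2\le8\Delta^2.
\]
H\"older's inequality then gives
\[
\langle X^{1/2}\rangle\ge\frac{\langle X\rangle^{3/2}}{\langle X^2\rangle^{1/2}}
\ge\sqrt\Delta,\qquad
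\langle X^{3/2}\rangle\le\langle X^2\rangle^{3/4}\le5\Delta^{3/2}.
\]
The other $3j$ symbol in (\ref{AL}) has square
$c_{L/2}^2c_{\ell-L/2}/[(2\ell+L+1)c_{\ell+L/2}]$ \cite{Varsh}. The $c_j$
decrease and $c_{2\ell}\gtrsim\ell^{-1/2}$, so
\begin{equation}
\frac{\ell\,\pi_L}{L+1}\lesssim a_L\lesssim\frac{\ell^{3/2}\pi_L}{L+1}.
\label{api}
\end{equation}
Using $\sigma_L^2\ge1-X/\Lambda$, we obtain
\[
\Sigma_1\gtrsim\ell\left(\langle X^{1/2}\rangle
-\langle X^{3/2}\rangle/\Lambda\right)\ge\tfrac12\ell\sqrt\Delta.
\]
With (\ref{theta}) this proves (\ref{lower}).

\subsection{Asymptotic form}

Let $p\le\ell^{3/8}$, and put $P=p+1$ and $\delta=P^2/\ell$. Substitute
$\cos\theta=\tanh(\Lambda^{-1/4}x)$. The polar factor of $Y$ becomes
proportional to the normalized $p$th eigenfunction $\psi$ of
\[
\mathcal H=-\frac{d^2}{dx^2}+\sqrt\Lambda\tanh^2(\Lambda^{-1/4}x).
\]
The spectrum of this P\"oschl--Teller operator consists of the eigenvalues
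$[\Lambda-(\ell-j)^2]/\sqrt\Lambda$, $0\le j<\ell$, and the half--line
$[\sqrt\Lambda,\infty)$. The $p$th eigenvalue is $e_p=2p+1+O(\delta)$, and it
lies at distance at least $1$ from the rest of the spectrum.

Let $\psi_p$ be the normalized Hermite function. The potential differs from
$x^2$ by at most $x^4/\sqrt\Lambda$, and $\|x^4\psi_p\|\lesssim P^2$. Hence
$\|(\mathcal H-e_p)\psi_p\|\lesssim\delta$. With a suitable sign of $\psi$, the
difference $e=\psi-\psi_p$ obeys
\[
\|e\|\lesssim\delta,\qquad
\|e'\|^2\le\langle e,\mathcal He\rangle\lesssim P\delta^2,\qquad
\|e\|_\infty\le(\|e\|\|e'\|)^{1/2}\lesssim\delta P^{1/4}.
\]
Likewise $\psi$ and $\psi_p$ are $O(P^{1/4})$ pointwise, and their derivatives
have norm $O(P^{1/2})$. So
\[
\|\psi^2-\psi_p^2\|\lesssim\delta P^{1/4},\qquad
\|(\psi^2-\psi_p^2)'\|\lesssim\delta P^{3/4}.
\]
The Fourier transform of $\psi_p^2$ is $e^{-k^2/4}\mathcal L_p(k^2/2)$. By
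(\ref{mellin}) and (\ref{WV}),
\[
\|\psi_p^2\|^2=\frac{W_p}{\sqrt{2\pi}}\gtrsim P^{-1/2},\qquad
\|(\psi_p^2)'\|^2=\frac{V_p}{\sqrt{2\pi}}\gtrsim P^{1/2}.
\]
Both relative errors are thus $O(\delta P^{1/2})=O(\ell^{-1/16})$.

The area element contains a factor $1-\tanh^2$, and
$\int\psi^2\tanh^2dx\le e_p/\sqrt\Lambda\lesssim P/\ell$. This factor changes
$\int\psi^2$ and $\int\psi^4$ by a relative amount $O(\delta)$. It cancels in
the gradient integral, because the coordinates are conformal. Integrating over
the unit sphere, we find
\begin{align*}
\sum_La_L&=4\pi\oint|Y|^4=[1+o(1)]\sqrt{2\ell/\pi}\;W_p,\\
\sum_La_LX&=4\pi\oint\left|\nabla_S|Y|^2\right|^2
=[1+o(1)]\,\ell\sqrt{2\ell/\pi}\;V_p.
\end{align*}

It remains to insert $\sigma_L^2$, for which $0\le1-\sigma_L^2\le X/\Lambda$.
The first sum changes by $O(\sqrt{P/\ell})$, a relative amount $O(P/\ell)$. By
(\ref{api}), the second changes by $O(\ell^{-1/2}\Delta^{3/2})$, a relative
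amount $O(P/\sqrt\ell)$. Both are $o(1)$, and (\ref{theta}) gives (\ref{tail}).

\subsection{The minimum}

By (\ref{tail}) and (\ref{WV}), for $1\ll p\le\ell^{3/8}$,
\[
\frac{\Theta_p}{\Theta_0}=[1+o(1)]\,\frac{\ln p+8\zeta p}{\pi^{3/2}\sqrt p}.
\]
At $p\sim\ln\ell/24\zeta$ this is of order $\ell^{-1/6}\sqrt{\ln\ell}$. Bounded
$p$ gives a ratio of order one. For $p>\ell^{3/8}$, (\ref{lower}) gives
$\Theta_p/\Theta_0\gtrsim\ell^{-7/48}$, which is also larger. So the displayed
formula governs the minimum, and it forces $p_*=\ell^{1/3+o(1)}$. We may then
replace $\ln p$ by $\frac13\ln\ell$. The resulting expression is least when
$8\zeta p=\frac13\ln\ell$, which proves (\ref{opt}).

\end{document}
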